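# Eternal Calabi flows are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Calabi flow is a fourth order parabolic equation and cannot be run backward from a general Kähler metric. We show that nevertheless the metrics with an infinite past are dense. The setting is a polarized manifold $(X,L)$ of any dimension with $c_1(X)$ proportional to $c_1(L)$. To each smooth divisor $D\in|L^k|$ with $K_X+D$ ample we associate a smooth ancient Calabi flow which emerges from the complete Kähler–Einstein metric on $X\setminus D$. The weak continuations of these flows pass arbitrarily close to every point of the Mabuchi completion. On Riemann surfaces density holds in $C^\infty$. As an application, the Robinson–Trautman data that extend to all retarded times are dense.

## 1 Introduction and main results

Assume $X$ is a compact connected complex manifold of dimension $n\ge1$ and $L$ is a line bundle with a Hermitian metric $h$ of curvature $\omega>0$. The space of **Kähler potentials** is
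$$\mathcal H=\{\varphi\in C^\infty(X)\mid \omega_\varphi:=\omega+i\partial\bar\partial\varphi>0\}.$$
Write $S(\omega)=\operatorname{tr}_\omega\operatorname{Ric}\omega$ for the scalar curvature, $\bar S$ for its mean, $\Delta=\operatorname{tr}_\omega i\partial\bar\partial$, and $V=\int_X\omega^n$. Consider the **Calabi flow**
$$\dot\varphi=S(\omega_\varphi)-\bar S.\tag{1}$$
It is the downward gradient flow of the K-energy $\mathcal K$ for the **Mabuchi metric** $\|\xi\|_\varphi^2=V^{-1}\int\xi^2\omega_\varphi^n$. Let $d$ be the induced distance and $\mathcal E^2$ the completion of $\mathcal H$. Equation (1) extends to a semigroup of contractions
$$\mathcal C_t:\mathcal E^2\to\mathcal E^2,\qquad t\ge0,$$
the **weak Calabi flow**; see Section 2.1. An **eternal weak flow** is a curve $c:\mathbb R\to\mathcal E^2$ with $c_{t+\tau}=\mathcal C_\tau c_t$ for all $t\in\mathbb R$ and $\tau\ge0$. A smooth solution on an interval $(-\infty,t_1]$ is called **ancient**.

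Extremal metrics move by automorphisms, so they give eternal solutions. The problem treated here is how large the set of all eternal solutions is.

### 1.1 Some history

Calabi [7] introduced the flow to find extremal metrics. Calabi and Chen [8] proved that it decreases distances. This led to the weak flow of Streets [26, 27], which Berman, Darvas and Lu [4] realized on $\mathcal E^2$. Smooth solutions exist for all positive times if $n=1$, by Chruściel [14]; see also Chen [11] and Struwe [28]. A recent preprint proves the same for $n=2$ [1, Thm. 1.1]. Another one constructs a finite time singularity on $\mathbb P^{10}$ [23].

Less is known about negative times. On the two-sphere (1) is the Robinson–Trautman equation of general relativity, whose backward instability is regarded as the obstacle to extending those spacetimes to the infinite past; see [13]. The question whether a nonlinear parabolic semiflow has dense range goes back to Bardos and Tartar [3], who raised it for the Navier–Stokes equations. In the two-dimensional periodic case Constantin, Foias, Kukavica and Majda [15] proved that eternal solutions are dense in a weak norm. Geometric flows tend to be rigid instead. For example, an ancient Ricci flow on $S^2$ is either round or the King–Rosenau solution [17]. We know of no earlier density theorem for the Calabi flow.

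The pieces of our construction are classical. We use the cusp Kähler–Einstein metrics of Kobayashi [21] and Tian–Yau [30], whose product asymptotics are due to Schumacher [25]. We also use an extremal metric given by Calabi's ansatz in the form of Hwang and Singer [20]; for $n=1$ it is one of Chen's extremal metrics with a cusp [10]. Székelyhidi [29] showed that a Calabi flow can break into cusped extremal pieces in *forward* time. Constructing ancient flows by gluing is familiar from work of Brendle and Kapouleas [5]. Finally, we need Donaldson's uniformly transverse divisors [18].

### 1.2 Main results

**Hypothesis 1.** (a) There is $\lambda\in\mathbb R$ with $c_1(X)=\lambda c_1(L)$ in real cohomology.

(b) Fix a positive integer $k>\lambda$, a constant $\eta>0$, and a holomorphic section $s$ of $L^k$ such that
$$|s|\le1,\qquad |s|+|\nabla s|\ge\eta\qquad\text{on }X.\tag{2}$$
The norms are those of $h^k$ and $k\omega$. Set $D=\{s=0\}$.

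Part (a) holds for all curves, for anticanonically and canonically polarized manifolds, for Calabi–Yau manifolds with any polarization, and whenever the Picard number is one. Every smooth divisor in $|L^k|$, $k>\lambda$, satisfies (b) for some $\eta$. Denote by $\omega_{KE}$ the complete Kähler metric on $X\setminus D$ with $\operatorname{Ric}\omega_{KE}=-\omega_{KE}$.

**Theorem 1 (Ancient flows from divisors).** *Assume Hypothesis 1. Then there is an eternal weak Calabi flow $c$ with the following properties.*

*(a) $d(c_0,0)\le C/k$, where $C$ depends only on $(X,L,h)$ and $\eta$.*

*(b) On some interval $(-\infty,t_1]$ the flow is a smooth solution of (1) with uniformly bounded curvature.*

*(c) There is a constant $\kappa>0$ such that $\kappa\,\omega_{c_t}\to\omega_{KE}$ in $C^\infty_{loc}(X\setminus D)$ as $t\to-\infty$.*

By (c) the diameter tends to infinity in backward time, so these flows are not solitons.

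**Theorem 2 (Density).** *Assume Hypothesis 1 (a). Then the values $c_0$ of those eternal weak Calabi flows which are smooth for all sufficiently negative times are dense in $(\mathcal E^2,d)$. In particular, $\mathcal C_t$ has dense range for every $t\ge 0$.*

**Theorem 3 (Smooth density).** *If $n=1$, then the potentials lying on smooth solutions of (1) defined on all of $\mathbb R$ are dense in $\mathcal H$ in the $C^\infty$ topology.*

**Remark 1.** (i) No stability of $(X,L)$ is assumed.

(ii) If all smooth solutions in the class exist for all positive times, then the flows in Theorems 1 and 2 are smooth on all of $\mathbb R$. This applies for $n=1$ by [14], and for $n=2$ by the preprint [1], which is not used elsewhere in this paper. For $n\ge3$ we do not claim smoothness beyond $t_1$.

**Remark 2 (Origin of the flows).** The normal bundle of $D$ carries an extremal metric with one cusp, which we call the *cap*. Its cusp matches that of $\omega_{KE}$. Under the Calabi flow $\omega_{KE}$ is stationary, while the cap moves by dilation of the fibres. In backward time the cap therefore retreats into an ever thinner tube about $D$, and the neck joining the two pieces gets longer. The gluing error turns out to be integrable in time, so the contraction property produces a true flow. All this happens at the length scale $k^{-1/2}$, which explains why the potential is of size $1/k$.

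### 1.3 Outlook

Theorem 2 rules out estimates that depend on elapsed time alone: a $d$-closed condition which holds on $\mathcal C_t(\mathcal E^2)$ holds on all of $\mathcal E^2$. We leave two questions open. One is density in $C^\infty$ for $n\ge2$. The other is whether Hypothesis 1 (a) can be dropped.

### 1.4 Application

Fix $m>0$ and a family $g_u$ of mutually conformal metrics on $S^2$ with Gauss curvature $K$. The Robinson–Trautman metric [24]
$$-\Big(K+\frac{r}{6m}\Delta_gK-\frac{2m}{r}\Big)du^2-2\,du\,dr+r^2g_u$$
solves the vacuum Einstein equations if $\partial_ug=(6m)^{-1}(\Delta_gK)g$; see [13]. Here $\Delta_g$ is the Laplace–Beltrami operator. Up to constant rescalings this equation is (1). So Theorem 3 gives the following.

**Corollary.** *Every smooth metric on $S^2$ is a $C^\infty$ limit of metrics which are the data at $u=0$ of vacuum Robinson–Trautman spacetimes smooth for all $u\in\mathbb R$ and $r>0$.*

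## 2 Toolbox

### 2.1 Weak flow and shadowing

We use the following facts. For (W1) and (W2) see [4], which builds on [22, 26, 27]. For (W3) see [16, Thm. 3].

- **(W1)** The maps $\mathcal C_t$ form a continuous semigroup with $d(\mathcal C_t\varphi,\mathcal C_t\psi)\le d(\varphi,\psi)$. Smooth solutions of (1) are trajectories of $\mathcal C_t$. They exist for a short time from any point of $\mathcal H$.
- **(W2)** $\mathcal K(\mathcal C_t\varphi)\le\mathcal K(\psi)+d(\varphi,\psi)^2/2t$ for $t>0$.
- **(W3)** $C^{-1}\|\varphi-\psi\|_\psi\le d(\varphi,\psi)\le\sup|\varphi-\psi|$ for $\varphi,\psi\in\mathcal H$.

**Lemma 1 (Shadowing).** *Let $\psi_t$, $t\le t_0$, be a smooth path in $\mathcal H$ for which $e(t):=\sup_X|\dot\psi_t-S(\omega_{\psi_t})+\bar S|$ is integrable. Then*
$$d(\mathcal C_{t-\tau}\psi_\tau,\psi_t)\le\int_\tau^te,\qquad \tau\le t\le t_0.\tag{3}$$
*Moreover, $c_t:=\lim_{\tau\to-\infty}\mathcal C_{t-\tau}\psi_\tau$ exists for every $t\in\mathbb R$ and is an eternal weak flow.*

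*Proof.* Call the left side of (3) $g(t)$. It is continuous. By contraction, short time existence and (W3),
$$g(t+\epsilon)\le g(t)+d(\mathcal C_\epsilon\psi_t,\psi_{t+\epsilon})\le g(t)+\epsilon\, e(t)+o(\epsilon).$$
This gives (3). For $\tau'<\tau\le\min(t,t_0)$, contraction and (3) give $d(\mathcal C_{t-\tau'}\psi_{\tau'},\mathcal C_{t-\tau}\psi_\tau)\le\int_{-\infty}^\tau e$. So the limit exists, and the semigroup identity passes to it. ∎

### 2.2 Bounded geometry

By an **atlas** we mean a family of local biholomorphisms from a fixed ball or polydisc, not necessarily injective, such that every point is the centre of one of them and the transition maps have bounded derivatives. A Kähler metric has **bounded geometry** if, in these charts, it is uniformly equivalent to the Euclidean metric and its derivatives of each order are uniformly bounded. All $C^m$ norms are taken in the charts.

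**Proposition 1** ([2, 31] in the compact case; [12, 21, 30]). *Let $\omega_0$ be a complete Kähler metric of bounded geometry in dimension $n$, and let $f$ be bounded in every $C^m$. Then*
$$(\omega_0+i\partial\bar\partial u)^n=e^{u+f}\omega_0^n$$
*has a solution which is bounded in every $C^m$ and for which $\omega_0+i\partial\bar\partial u$ is uniformly equivalent to $\omega_0$. The bounds depend only on $n$ and the bounds on $\omega_0$ and $f$.*

The last assertion holds because the a priori estimates use only the maximum principle and interior elliptic estimates. Volume and diameter do not enter.

**Lemma 2 (Local stability).** *Let $\psi_t$, $0\le t\le1$, be a smooth path in $\mathcal H$, and set $E=\dot\psi-S(\omega_\psi)+\bar S$. Suppose that, in some atlas, the metrics $\omega_{\psi_t}$ have bounded geometry and all space-time derivatives of $\omega_\psi$ and $E$ are bounded. Then there are constants $\epsilon,C_m>0$, depending only on these bounds, such that the following holds. If $w_0$ is smooth and*
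$$\|w_0\|_{C^5}\le\epsilon,\qquad\|E\|_{C^1([0,1]\times X)}\le\epsilon,$$
*then the Calabi flow $\varphi_t$ starting at $\psi_0+w_0$ is smooth on $[0,1]$. It satisfies $\frac12\omega_\psi\le\omega_\varphi\le2\omega_\psi$, and $\|\varphi_t-\psi_t\|_{C^m}\le C_m$ for $t\ge\frac12$.*

*Proof.* The difference $w=\varphi-\psi$ has to solve $\dot w=S(\omega_{\psi+w})-S(\omega_\psi)-E$. The linearization of scalar curvature is
$$DS(w)=-\Delta^2w-\langle\operatorname{Ric},i\partial\bar\partial w\rangle.\tag{4}$$
The linear problem $\dot w-DS(w)=g$, $w(0)=w_0$, is solvable because $X$ is compact. Schauder estimates in the charts [19] give
$$\|w\|_{4+\alpha}\le C\big(\|g\|_\alpha+\|w_0\|_{C^5}+\sup|w|\big)$$
in parabolic Hölder norms. On a time interval of length $\delta$ we have $\sup|w|\le\sup|w_0|+\delta\sup|\dot w|$, so the last term can be absorbed. Iterating, with the $C^{4,\alpha}$ norm on the initial values, bounds the solution operator on $[0,1]$. The nonlinear remainder is quadratic in these norms. Hence the contraction principle gives a solution with $\|w\|_{4+\alpha}\le C\epsilon$. Differentiating the equation and applying interior estimates gives the higher bounds. ∎

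### 2.3 A Green operator on the neck

Let $D$ be a compact Kähler manifold. On $(0,\pi)\times D$ set
$$\Delta_0=\tfrac12\sin^2\vartheta\;\partial_\vartheta^2+\Delta_D.$$
Let $\mathcal F_\delta$ be the space of smooth functions with $|(\sin\vartheta\,\partial_\vartheta)^j\nabla_D^if|\le C_{ij}\sin^\delta\vartheta$ for all $i,j$.

**Lemma 3.** *For $0<\delta<1$ the operator $\Delta_0(\Delta_0-1)$ is an isomorphism of $\mathcal F_\delta$. Its inverse $\mathcal G$ is independent of $\delta$. The bounds on $\mathcal G$ depend only on $\delta$ and the chart bounds of $D$.*

*Proof.* We compute
$$\Delta_0\sin^\delta\vartheta=-\tfrac\delta2\big((1-\delta)\cos^2\vartheta+\sin^2\vartheta\big)\sin^\delta\vartheta\le-\tfrac{\delta(1-\delta)}2\sin^\delta\vartheta .$$
So $\sin^\delta\vartheta$ is a barrier for both factors. Solve Dirichlet problems on an exhaustion and pass to the limit. Interior estimates in the coordinate $\log\tan(\vartheta/2)$ bound the derivatives. For each factor, the maximum principle gives uniqueness among functions tending to zero at both ends. ∎

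### 2.4 Uniformly transverse divisors

**Proposition 2** (Donaldson [18], Section 3 and, for holomorphic sections, Prop. 34 and its proof). *Given $(X,L,h)$, there is $\eta>0$ such that for every sufficiently large $k$ some holomorphic section of $L^k$ satisfies (2).*

## 3 Proofs

### 3.1 Construction of the ancient flows (Theorem 1)

The main work is the error estimate in Steps 3 and 4, which has to be uniform in $k$. Assume Hypothesis 1. *Up to the end of Step 5, all constants depend only on $(X,L,h)$ and $\eta$.*

**Setup.** The number $\beta:=1-\lambda/k$ stays in a compact subset of $(0,\infty)$. For a function $U$ on $X\setminus D$ write
$$\omega^U:=\beta k\omega+i\partial\bar\partial U.$$
Fix $f_0$ with $\operatorname{Ric}\omega=\lambda\omega+i\partial\bar\partial f_0$ and put $\Omega=e^{f_0}(k\omega)^n$. Then the volume form $\Omega/|s|^2$ has Ricci form $-\beta k\omega$ on $X\setminus D$.

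On $k\omega$-balls of a fixed radius, $L^k$ has holomorphic frames whose logarithmic norms are bounded in every $C^m$. By (2) and the inverse function theorem, a tube $\{|s|<\eta'\}$ of fixed size is therefore covered by polydiscs of fixed size with coordinates $(z,\zeta)\in\mathbb C^{n-1}\times\mathbb C$, where $\zeta$ is the coefficient of $s$ in such a frame. In these coordinates $k\omega$ has bounded geometry, and the nearest point projection $\Pi$ onto $D$ has bounded derivatives.

Write $\Omega/|s|^2=2n\,\Omega'\wedge i\,d\zeta\wedge d\bar\zeta/|\zeta|^2$. The restriction $\Omega_D=\Omega'|_D$ is a well defined volume form with Ricci form $-\beta k\omega|_D$. Proposition 1 provides a function $u_D$ on $D$, bounded in every $C^m$, such that
$$\omega_D:=\beta k\omega|_D+i\partial\bar\partial u_D,\qquad \omega_D^{n-1}=e^{u_D}\Omega_D,\qquad\operatorname{Ric}\omega_D=-\omega_D .$$
For $n=1$ this just means $e^{u_D}\Omega_D=1$. In the tube define
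$$r:=-\log|s|^2+\beta^{-1}u_D\circ\Pi=-\log|\zeta|^2+H(z,\zeta).$$
Here $H$ has bounded derivatives and $\beta\,i\partial\bar\partial H(\cdot,0)=\omega_D$. For any function $F$ of one variable,
$$\omega^{u_D\circ\Pi+F(r)}=(\beta+F')\,i\partial\bar\partial r+F''\,i\partial r\wedge\bar\partial r.\tag{5}$$

**Charts.** Fix a large constant $R$, and let $T\ge100R$. Later $T=-bt$, with $b>0$ given by Step 1. We call $\{R\le r\le T-R\}$ the *neck*, $\{r\ge T-R\}$ including $D$ the *cap region*, and the rest of $X$ the *body*. On the neck set
$$\rho=\frac T\pi\sin\frac{\pi r}T,\qquad\sigma=\min(r,T-r).$$
These two functions are comparable. As a weight, $\rho$ is extended to $X$ by a constant.

On the body use small balls of $k\omega$. On the cap region use the coordinates $(z,e^{T/2}\zeta)$. At a point $(z_0,\zeta_0)$ of the neck, where $r=r_0$ and $\rho=\rho_0$, use the chart
$$(z,\xi)\mapsto(z,\zeta_0e^{\rho_0\xi}),\qquad|\xi|<1/20 .$$
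It covers each point at most $CT$ times. We also allow $T=\infty$ and $\rho=r$, which gives an atlas of $X\setminus D$.

For a weight $\mu$ write $f=O(\mu)$ if, in every chart, $f$ and each of its derivatives in the chart variables and in $t$ is bounded by a constant times $\mu$. The chart is held fixed when we differentiate in $t$. Write $f=O_*(\mu)$ if moreover $\partial_tf=O(\mu/\rho)$. Both notations are compatible with products and with derivatives in the chart variables.

In a neck chart $\zeta=O(e^{-r/4})$. Hence $\Pi=z+O(e^{-r/4})$ and $r=\hat r+O(1)$, where $\hat r:=r_0-2\rho_0\operatorname{Re}\xi$ is pluriharmonic. So if $f$ and all its derivatives with respect to $\rho\partial_r$ and $\nabla_D$ are of size $\mu$, then
$$f(r,\Pi)=f(\hat r,z)+O(\mu/\rho).\tag{6}$$
The same rule applies to time derivatives.

Let $F=-2\log\rho$, or let $F=-2\log\sigma$ on either half of the neck. In both cases $F''=2e^F$, and (5) gives
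$$\omega^{u_D\circ\Pi+F(r)}=\omega_D+i\partial\bar\partial F(\hat r)+O_*(1/\rho).\tag{7}$$
The main term is the product of $\omega_D$ with a hyperbolic metric, so it is Einstein with constant $-1$. Denote it by $\hat\omega$ in the first case and by $\check\omega$ in the second. We take $R$ so large that the metrics (7) are uniformly positive.

The proof has six steps.

**Step 1 (The cap).** *There are $a,b>0$, confined to compact subsets of $(0,\infty)$, and a strictly convex function $G$ on $\mathbb R$ with the following properties. Put $T=-bt$ and $U^{cap}=u_D\circ\Pi+G(r-T)$. Then $U^{cap}+a\log|s|^2$ extends smoothly across $D$. On $\{r\ge T/2\}$, for $T$ large, $\omega^{U^{cap}}$ is a Kähler metric of bounded geometry and*
$$\dot U^{cap}-S(\omega^{U^{cap}})-n=O(e^{-T/10}).\tag{8}$$
*On the part of the neck where $r\ge T/2$,*
$$G(r-T)+2\log(T-r)=O_*(\rho^{-9/10}).\tag{9}$$

*Proof.* First replace $r$ in (5) by $-\log|\zeta|^2+H(z,0)$. With $x=G'$ and $G''=\theta(x)$, the metric becomes Calabi's ansatz
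$$(1+x/\beta)\,\omega_D+\theta\,i\partial r\wedge\bar\partial r .$$
Put $q(x)=(1+x/\beta)^{n-1}$. The Ricci form is $-\omega_D-i\partial\bar\partial\log(q\theta)$, and a function $f(x)$ has Laplacian $q^{-1}(q\theta f')'$. Thus
$$S=-\frac{n-1}{1+x/\beta}-\frac{(q\theta)''}q .$$
We obtain $S+n=bx$ by setting
$$q(x)\theta(x)=\int_0^x(x-y)\,q(y)\big(M(y)-by\big)\,dy,\qquad M(y)=n-\frac{n-1}{1+y/\beta}.$$

Given $a>0$, the condition $\theta(a)=0$ determines $b>0$. The function $M(y)-by$ is concave and equals $1$ at $y=0$. So $q\theta$ is first convex and then concave, and hence $\theta>0$ on $(0,a)$. Moreover
$$-\theta'(a)=\frac1{q(a)}\int_0^aq(y)\big(by-M(y)\big)\,dy .$$
As $a\to0$ we find $ab\to3$ and $-\theta'(a)\sim a/2$. As $a\to\infty$ we find $ab\to n+2$ and $-\theta'(a)\sim a/(n+1)$. Both limits are uniform in $\beta$. So we can choose $a$ with $\theta'(a)=-1$, and the triples $(\beta,a,b)$ which arise lie in a compact set of such solutions. In particular $\theta$ is uniformly comparable to $x^2(a-x)$.

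Solve $dx/dy=\theta(x)$ with $x(0)=a/2$, and let $G'(y)=x(y)$. Since $\theta=x^2/2+O(x^3)$, we have
$$x=2/|y|+O(|y|^{-2}\log|y|)\qquad\text{as }y\to-\infty .$$
Choose the constant of integration so that $G+2\log|y|\to0$. Together with $G^{(j)}=(\theta\partial_x)^{j-1}x$, this gives (9).

At the other end, $\theta'(a)=-1$ implies that $G(y)-ay$ is a smooth function of $e^{-y}$ with positive derivative at $0$. Since $e^{T-r}=|e^{T/2}\zeta|^2e^{-H}$, this gives smoothness across $D$ and bounded geometry in the cap charts. In the neck charts bounded geometry holds because $\theta$ is comparable to $\rho^{-2}$.

For the model, $\partial_tG(r-T)=bx=S+n$ exactly. Returning from $H(z,0)$ to $H(z,\zeta)$ changes the metric and $\dot U^{cap}$ by $O(e^{-T/10})$ on $\{r\ge T/2\}$. This proves (8). ∎

**Step 2 (The cusp).** *We have $\omega_{KE}=\omega^u$, where $u$ is bounded on the body, $\omega^u$ has bounded geometry in the atlas with $T=\infty$, and*
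$$u-u_D\circ\Pi+2\log r=O(r^{-9/10})\qquad\text{on }\{r\ge R\}.\tag{10}$$

*Proof.* Put $\ell=4/\beta-\log|s|^2$. The Carlson–Griffiths metric [9]
$$\omega^{-2\log\ell}=(\beta-2/\ell)\,k\omega+2\ell^{-2}\,i\partial\ell\wedge\bar\partial\ell$$
is complete and has bounded geometry in our atlas. The density of $\ell^{-2}\Omega/|s|^2$ in the charts has logarithm $O(1)$. So Proposition 1 yields $u=-2\log\ell+O(1)$ with
$$(\omega^u)^n=e^u\,\Omega/|s|^2 .\tag{11}$$
Thus $\operatorname{Ric}\omega^u=-\omega^u$.

By (7) and the definition of $u_D$, the function $u_D\circ\Pi-2\log r$ solves (11) up to a factor $1+O(1/r)$. Let $v$ be the left side of (10). It is $O(1)$. Subtracting the logarithms of the two equations gives
$$\tilde\Delta v-v=O(1/r),$$
where $\tilde\Delta$ is the average of the Laplacians along the segment joining the two metrics. This operator is uniformly elliptic with coefficients $O(1)$.

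The derivatives of $\log r$ are bounded. So for a small fixed $\delta>0$ we have $(\tilde\Delta-1)r^{\pm\delta}\le-\frac12r^{\pm\delta}$. The maximum principle gives $|v|\le Cr^{-\delta}+\epsilon r^\delta$ for every $\epsilon>0$. By interior estimates $v=O(r^{-\delta})$.

Consequently $\tilde\Delta$ differs by $O(r^{-\delta})$ from the Laplacian of the product metric in (7). Therefore
$$\tilde\Delta r^{-\alpha}=\big(\tfrac12\alpha(\alpha+1)+O(r^{-\delta})\big)r^{-\alpha}.$$
For $\alpha=9/10$ we have $\frac12\alpha(\alpha+1)<1$. Repeat the comparison for large $r$ with $r^{-9/10}$ in place of $r^{-\delta}$. This gives (10). ∎

For a time-dependent function $U$ define the **error**
$$\mathcal N(U):=\dot U-S(\omega^U)-n .$$
Let $U^\flat$ stand for $u$ on the body and on $\{r\le T/2\}$, and for $U^{cap}$ on $\{r\ge T/2\}$. On each of these two halves Steps 1 and 2 give $\mathcal N(U^\flat)=O_*(T^{-2})$. On each half of the neck they give
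$$v:=U^\flat-u_D\circ\Pi+2\log\sigma=O_*(\rho^{-9/10}).$$
The function $p:=-2\log(\rho/\sigma)$ is a smooth even function of $\sigma/T$ which vanishes at $0$. Hence, on each half,
$$p=O_*(\rho^2T^{-2}),\qquad\dot p=O_*(\rho\,T^{-2}).$$

Fix a smooth cutoff $\chi$ equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Put $\Gamma=1-\chi(\sigma/R)$ and
$$U^0:=U^\flat+\Gamma p-\big(1-\chi(8\sigma/T)\big)\,v .$$
The last two terms are supported in the neck. Where $\sigma\ge3T/8$ both halves give $U^0=u_D\circ\Pi-2\log\rho$. So $U^0$ is smooth on $X\setminus D$.

**Step 3 (Gluing).** *For large $T$ the form $\omega^{U^0}$ is a Kähler metric of bounded geometry on $X$, and*
$$E^0:=\mathcal N(U^0)=O_*(T^{-2}\rho^{11/10}).\tag{12}$$

*Proof.* We have $U^0-U^\flat=O_*(\rho^2T^{-2})$. On the neck, (7) also gives
$$\omega^{U^0}=\hat\omega+O_*(\rho^{-9/10}).\tag{13}$$
Positivity and bounded geometry follow from the first estimate where $\rho\le\sqrt T$, and from the second where $\rho\ge\sqrt T$. To prove (12) we distinguish three regions.

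Off the neck, and where $\sigma\le3R$, the weight $\rho$ is bounded. There $U^0-U^\flat=O(T^{-2})$, so $E^0=O(T^{-2})$.

Where $\sigma\ge T/4$, we have $\dot U^0=O_*(1/T)$. By (13), $S(\omega^{U^0})+n=O_*(T^{-9/10})$. This is (12), since $\rho$ is comparable to $T$.

Where $3R\le\sigma\le T/4$, we have $U^0=U^\flat+p$. Put
$$A=\omega^{U^\flat}-\check\omega=O_*(\rho^{-9/10}),\qquad B=\hat\omega-\check\omega=O_*(\rho^2T^{-2}).$$
By (6) applied to $p$, we have $\omega^{U^0}=\check\omega+A+B+O_*(\rho T^{-2})$. The four metrics $\check\omega$, $\check\omega+A$, $\check\omega+B$, $\check\omega+A+B$ are uniformly positive, and hence so is their convex hull. Since $S(\check\omega+B)=S(\check\omega)=-n$, we get
$$S(\check\omega+A+B)-S(\check\omega+A)=\int_0^1\!\!\int_0^1D^2S_{\check\omega+\alpha A+\alpha'B}(A,B)\,d\alpha\,d\alpha'=O_*(\rho^{11/10}T^{-2}).$$
The remaining contributions to $E^0$ are $\mathcal N(U^\flat)$, $\dot p$, and a term $O_*(\rho T^{-2})$. All three satisfy (12). ∎

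The bound (12) is only $T^{-9/10}$ in the middle of the neck, and this is not integrable in time. The next step removes the leading part of the error.

**Step 4 (Correction).** *There are a constant $T_0$ and, for $T\ge T_0$, a function $U=U^0+O(T^{-9/5}\rho^{9/10})$, equal to $U^0$ off the neck, such that $\omega^U$ is a Kähler metric of bounded geometry on $X$ and*
$$\mathcal N(U)=O(T^{-9/5}).\tag{14}$$

*Proof.* We first discard the dependence of $E^0$ on $\arg\zeta$. In each polydisc, average $E^0$ over $\arg\zeta$ with $(r,\Pi)$ held fixed. Patch these averages by a partition of unity on $D$ with bounded derivatives. This gives a function $\bar E(r,\Pi,t)$ on the neck which satisfies (12).

In a neck chart, $((r-r_0)/\rho_0,\Pi,\operatorname{Im}\xi)$ are coordinates with bounded transition maps. In them $E^0$ has period $2\pi/\rho_0$ in the last variable. A periodic function differs from its mean by at most the period times the supremum of its derivative. Hence $E^0-\bar E=O(T^{-2}\rho^{1/10})$. Since $\rho$ is bounded where $\Gamma\ne1$, we obtain
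$$E^0-\Gamma\bar E=O(T^{-9/5})\qquad\text{on }X.\tag{15}$$

Now view $\Gamma\bar E$ as a compactly supported function on $(0,\pi)\times D$ by means of $\vartheta=\pi r/T$. Then
$$\sin\vartheta\,\partial_\vartheta=\rho\,\partial_r,\qquad\partial_T|_\vartheta=\partial_T|_r+(r/T)\,\partial_r .\tag{16}$$
By (12), $\Gamma\bar E$ is of size $T^{-2}\rho^{11/10}\le T^{-9/5}\rho^{9/10}$. By (12) and (16), its time derivatives of positive order at fixed $\vartheta$ are of size $T^{-2}\rho^{1/10}$. Define
$$w=-\mathcal G(\Gamma\bar E),\qquad U=U^0+\Gamma w .$$
The operator $\mathcal G$ does not depend on $t$. So Lemma 3, applied with $\delta=9/10$ and with $\delta=1/10$, shows that $w$ and its time derivatives at fixed $\vartheta$ obey the same two bounds. Using (16) again,
$$w=O(\mu)\ \text{ with }\ \mu:=T^{-9/5}\rho^{9/10},\qquad\quad\partial_t(\Gamma w)=O(T^{-9/5}).$$
Since $\mu\le T^{-9/10}$, the metric $\omega^U$ has bounded geometry for large $T$.

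Let $\hat\Delta$ be the Laplacian of $\hat\omega$. By (4), the linearization of $S$ at $\hat\omega$ is $-\hat\Delta(\hat\Delta-1)$. On functions of $(\hat r,z)$ we have $\hat\Delta=\frac12\rho^2\partial_{\hat r}^2+\Delta_D=\Delta_0$. Taylor expansion, (13) and (6) therefore give
$$\mathcal N(U)=E^0+\partial_t(\Gamma w)+\Delta_0(\Delta_0-1)(\Gamma w)+O(\rho^{-9/10}\mu)+O(\mu^2).$$
Both remainders are $O(T^{-9/5})$. So is $w$ wherever $\Gamma\neq1$ on the neck. Hence $\mathcal N(U)=E^0-\Gamma\bar E+O(T^{-9/5})$, and (15) gives (14). ∎

**Step 5 (The eternal flow).** *There is an eternal weak flow satisfying (a).*

*Proof.* Set $\kappa=(\beta+a)k$ and $t_0=-T_0/b$. For $t\le t_0$ define
$$\psi_t=U+a\log|s|^2-(n+\bar S/\kappa)(t-t_0).$$
By Step 1 this function is smooth on $X$, and $\kappa\omega+i\partial\bar\partial\psi_t=\omega^U$. The class of $\kappa\omega$ has mean scalar curvature $\bar S/\kappa$, and
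$$\dot\psi-S(\omega^U)+\bar S/\kappa=\mathcal N(U)=O(|t|^{-9/5}).$$
Lemma 1, applied with the reference form $\kappa\omega$, yields an eternal weak flow $\tilde c$ such that
$$d(\tilde c_t,\psi_t)\le C|t|^{-4/5},\qquad d(\mathcal C_{t-\tau}\psi_\tau,\psi_t)\le C|t|^{-4/5},\qquad\tau\le t\le t_0.\tag{17}$$

Since $T_0$ is a fixed constant, Steps 1–4 give $\sup|\psi_{t_0}|\le C$. So $d(\tilde c_{t_0},0)\le C$ by (W3). The rescaled curve
$$c_t:=\kappa^{-1}\,\tilde c_{\,t_0+\kappa^2t}$$
is an eternal weak flow for the reference form $\omega$. The Mabuchi metric is normalized by volume, so this rescaling divides distances by $\kappa$. Thus $d(c_0,0)\le C/k$. ∎

**Step 6 (Smoothness).** *Assertions (b) and (c) hold.*

*Proof.* From now on constants may depend on $k$. Put $\varphi^\tau_t=\mathcal C_{t-\tau}\psi_\tau$ and $w_t=\varphi_t^\tau-\psi_t$. Suppose that $\varphi_t^\tau$ is a smooth Kähler potential. A chart covers each point at most $C|t|$ times. So (17) and (W3) give
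$$\|w_t\|_{L^2(\text{chart})}\le C|t|^{1/2}|t|^{-4/5}=C|t|^{-3/10}.$$
By interpolation there are exponents $\gamma_m\in(0,1)$ such that
$$\|w_t\|_{C^m}\le C|t|^{-3\gamma_m/10}\,\|w_t\|_{C^{m+1}}^{1-\gamma_m}.\tag{18}$$

The path $\psi$ satisfies the hypotheses of Lemma 2 on all unit time intervals, with the same constants $\epsilon$ and $C_m$. Choose $t_*$ so negative that two conditions hold for $t\le t_*+1$. Firstly, the error (14) is as small as Lemma 2 requires. Secondly, (18) turns the bound $\|w_t\|_{C^6}\le C_6$ into $\|w_t\|_{C^5}\le\epsilon$.

Let $\tau<t_*$. Since $w_\tau=0$, Lemma 2 applies on $[\tau,\tau+1]$. By the choice of $t_*$ it applies again starting at $\tau+\frac12$, and so on. Hence $\varphi^\tau$ is smooth up to time $t_*$, its metrics are uniformly equivalent to $\omega^U$, and $\|w_t\|_{C^m}\le C_m$ for $\tau+\frac12\le t\le t_*$.

Let $\tau\to-\infty$. By Arzelà–Ascoli, $\tilde c$ is a smooth Calabi flow on $(-\infty,t_*]$. By (18), $\|\tilde c_t-\psi_t\|_{C^m}\to0$ as $t\to-\infty$ for every $m$. Since $\omega^U$ has bounded geometry, (b) follows. On compact subsets of $X\setminus D$ we have $U-u=O(T^{-9/5})$, which gives (c). ∎

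This proves Theorem 1.

### 3.2 Proof of density (Theorem 2)

Since $\mathcal H$ is dense in $\mathcal E^2$, it suffices to approximate a given $\varphi\in\mathcal H$. Replacing $h$ by $he^{-\varphi}$ translates potentials by $\varphi$. This translation preserves distances and flows, so we may assume $\varphi=0$.

Proposition 2 provides sections satisfying (2) for all large $k$, with one and the same $\eta$. Theorem 1 then provides eternal weak flows $c^k$, smooth for sufficiently negative times, with $d(c^k_0,0)\le C/k$ and $C$ independent of $k$. Finally $c_0^k=\mathcal C_tc^k_{-t}$ lies in the range of every $\mathcal C_t$. ∎

### 3.3 Proof of smooth density (Theorem 3)

Let $n=1$ and $\varphi\in\mathcal H$. On a closed Riemann surface every smooth Calabi flow exists for all positive times [14, 11]. So Theorem 2 provides smooth eternal solutions $c^j$ with $d(c_0^j,\varphi)\to0$.

Fix $\tau>0$. By contraction, $c^j_\tau\to\mathcal C_\tau\varphi$ with respect to $d$. We show that the convergence is smooth. The theorem follows, because $\mathcal C_\tau\varphi\to\varphi$ in $C^\infty$ as $\tau\to0$. The compactness argument is of the kind used in [11, 28] and has two steps. Write $c=c^j$ and $\omega_{c_t}=e^f\omega$. All bounds below are uniform in $j$.

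**Step I.** *The integrals $\int fe^f\omega$ and $\int S(\omega_{c_t})^2e^f\omega$ are bounded for $t\in[\tau/2,\tau]$.*

*Proof.* On a curve the K-energy is given by
$$V\,\mathcal K(c)=\int fe^f\omega+\frac{\bar S}2\int c\,(\omega+\omega_c)-\int c\,\operatorname{Ric}\omega;$$
see [4]. The distances $d(c_t,0)$ are bounded on $[0,\tau]$ by (W1). So the last two terms are bounded by (W3). The first term is nonnegative by Jensen's inequality. By (W2), $\mathcal K(c_t)$ is bounded above for $t\ge\tau/4$. Thus $|\mathcal K(c_t)|$ and $\int fe^f\omega$ are bounded on $[\tau/4,\tau]$.

The Calabi energy $\int(S-\bar S)^2\omega_c$ equals $-V\frac d{dt}\mathcal K(c_t)$ and is nonincreasing [7]. Hence it is bounded on $[\tau/2,\tau]$. ∎

**Step II.** *The functions $f$ and $c$ are bounded in every $C^m$ at time $\tau$.*

*Proof.* Let $\Delta$ be the Laplacian of $\omega$. Then
$$-\Delta f=S(\omega_c)e^f-S(\omega).$$
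By Step I the functions $e^f$ are uniformly integrable. By Cauchy–Schwarz so is the right side. It therefore splits into a bounded part and a part which is as small as we like in $L^1$. The Brezis–Merle inequality [6] then bounds $\int e^{p|f-\bar f|}\omega$ for every $p<\infty$, where $\bar f$ is the mean of $f$. Since $\int e^f\omega=V$, this mean is bounded too.

By Hölder's inequality $\Delta f$ is now bounded in $L^{3/2}$. So $f$ is bounded in $C^0$, and then in $W^{2,2}$. Consequently $c$ is bounded in $W^{4,2}$ and $\dot c$ in $L^2$, uniformly on $[\tau/2,\tau]$. By interpolation $f$ is uniformly Hölder continuous in space and time.

Since $e^f=1+\Delta c$, equation (1) reads
$$\dot c+e^{-2f}\Delta^2c=e^{-f}\big(|\partial f|^2+S(\omega)\big)-\bar S .$$
The right side is bounded in every $L^p$. Interior parabolic $L^p$ estimates therefore give a space-time Hölder bound on the third spatial derivatives of $c$. So the right side is Hölder continuous, and repeated Schauder estimates bound all derivatives at time $\tau$. ∎

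By Step II every subsequence of $c^j_\tau$ has a subsequence converging smoothly in $\mathcal H$. The limit must be $\mathcal C_\tau\varphi$. This proves Theorem 3.
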